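\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{question}[theorem]{Question}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{settingnotation}[theorem]{Setting and Notation}
\numberwithin{equation}{section}

\newcommand{\topic}[1]{\medskip\noindent{\bf #1}\par\nobreak\medskip}
\newcommand{\m}{\mathbf m}
\newcommand{\p}{\mathbf p}
\newcommand{\ia}{\mathbf a}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Primarily limit-intersecting elements]{Primarily limit-intersecting elements\\ over uncountable local domains}
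\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a Noetherian local domain, let $0\ne y\in\m$, and let $R^*$ be the $(y)$-adic completion of $R$. Algebraically independent elements $\tau_1,\ldots,\tau_s$ of $yR^*$ are primarily limit-intersecting if $R^*[1/y]$ is flat over $R[\tau_1,\ldots,\tau_s]$. Heinzer, Rotthaus and Wiegand construct an infinite sequence of such elements when $R$ is countable, excellent and normal, and they ask which rings admit them.

We answer this question for every excellent local domain that is a localization of a countably generated algebra over a complete local ring: such an element exists if and only if no one-dimensional quotient $R/P$ with $y\notin P$ is complete. We obtain at least $2^{\aleph_0}$ primarily limit-intersecting elements over every Noetherian local domain of smaller cardinality than its completion, over every localization of an excellent domain at a nonzero nonmaximal prime ideal, and over complex analytic local domains.

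We also show that existence cannot be tested on one quotient at a time. In each dimension $d\ge2$ there is an excellent regular local ring with no element primarily limit-intersecting in $y$, although every branch of every $R/P$ as above has transcendence degree $2^{\aleph_0}$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Many of the classical examples of local algebra come from the following question:

\begin{question}
Which Noetherian rings lie between a Noetherian local domain and one of its ideal-adic completions?
\end{question}

Heinzer, Rotthaus and Wiegand have developed a general method for building such rings; see \cite{HRW} and the monograph \cite{book}. They adjoin algebraically independent power series to the base ring, together with all their endpieces, and then localize. Whether the resulting {\it approximation domain} is Noetherian is decided by a flatness condition. We study this condition in the following setting.

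\begin{setting}\label{set}
Let $(R,\m)$ be a Noetherian local domain with residue field $k$, and fix a nonzero element $y\in\m$. We write $R^*$ for the $(y)$-adic completion of $R$ and $\widehat R$ for the $\m$-adic completion. We write $\mathcal Q(D)$ for the field of fractions of a domain $D$, and we put $\N:=\{1,2,\ldots\}$ and $\cc:=2^{\aleph_0}$.
\end{setting}

\begin{definition}\label{plidef}
Elements $\tau_1,\ldots,\tau_s\in yR^*$ are {\it primarily limit-intersecting} in $y$ over $R$ if the $R$-algebra map
$$
R[t_1,\ldots,t_s]~\longrightarrow~R^*[1/y],\qquad t_i\mapsto\tau_i,
$$
is flat. A subset of $yR^*$ is {\it primarily limit-intersecting} if each of its finite subsets is.
\end{definition}

A flat map from a domain to a nonzero ring is injective. Hence the $\tau_i$ are algebraically independent over $R$, and this agrees with \cite[Definition~1.5]{HRW}. We omit ``in $y$'' when no confusion can arise.

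\begin{question}\label{HRWQ}\cite[Question~1.6]{HRW}
For which excellent normal local domains $R$ of dimension at least two does $yR^*$ contain a primarily limit-intersecting element?
\end{question}

The main theorem of \cite{HRW}, Theorem~3.12 there, gives an infinite primarily limit-intersecting sequence if such a ring $R$ is {\it countable}. For a localized polynomial ring over any field, with $y$ one of the variables, the prototypes of \cite{book} also supply such elements. Related independence conditions in $\widehat R$ are studied in \cite{HRW97}. For general $R$ there is an obstruction, which we describe as follows.

\begin{definitions}\label{branchdef}
Assume Setting~\ref{set}. Let $Q$ be a prime ideal of $R^*$ and let $P:=Q\cap R$.
\begin{enumerate}
\item An element of $R^*$ is {\it algebraic along} $Q$ if its image in $R^*/Q$ is algebraic over $R/P$. Otherwise it is {\it transcendental along} $Q$.
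\item We call $Q$ a {\it branch} of $R$ if $y\notin P$ and $\dim R/P=1$. In that case $R^*/PR^*$ is the completion of $R/P$, and $Q$ is minimal over $PR^*$.
\item We say $R$ is {\it essentially countably generated} over a subring $C$ if $R$ is a localization of a countably generated $C$-subalgebra.
\end{enumerate}
\end{definitions}

We prove in Theorem~\ref{criterion} that, over an excellent ring, an element of $yR^*$ is primarily limit-intersecting if and only if it is transcendental along every branch. In particular, there is no such element if $R/P$ is complete for some one-dimensional $R/P$ with $y\notin P$. An uncountable ring may have as many branches as $R^*$ has elements, and one element must serve for all of them. This leads to:

\begin{question}\label{localQ}
Let $R$ be excellent. Suppose that for each branch $Q$ some element of $R^*$ is transcendental along $Q$. Does $yR^*$ contain a primarily limit-intersecting element?
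\end{question}

Our results on Questions~\ref{HRWQ} and \ref{localQ} are as follows. Normality is not assumed in any of them.
\begin{enumerate}
\item If $|R|<|\widehat R|$, there is a primarily limit-intersecting set of the largest possible cardinality, $|\widehat R|$. If $R$ is a localization of an algebra generated over a field by fewer than $\cc$ elements, there is one of cardinality $\cc$. Here $R$ is any Noetherian local domain; see Theorems~\ref{count} and \ref{field}.
\item Let $R$ be excellent and essentially countably generated over a Noetherian subring $C$. If $k$ is not integral of bounded degree over $C$, there is a primarily limit-intersecting set of cardinality $\cc$. This includes localizations at nonmaximal prime ideals. The same holds for quotients of convergent power series rings; see Theorem~\ref{many}.
\item Let $R$ be excellent and essentially countably generated over a complete local subring $C$. Then Question~\ref{localQ} has an affirmative answer, and a primarily limit-intersecting element exists if and only if $C$ is a field or $k$ is not a finite $C$-module; see Theorem~\ref{classify}.
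\item In general Question~\ref{localQ} has a negative answer, even for excellent regular local rings of dimension two; see Theorem~\ref{counter}.
\end{enumerate}
Item~3 settles Question~\ref{HRWQ} for the rings it covers. For arbitrary excellent rings we have the criterion of Theorem~\ref{criterion}, but not a structural description of the rings that pass it; item~4 rules out the natural candidate.

The counting in item~1 is of the kind used by Heitmann \cite{He}. Items~2 and 3 include rings with $|R|=|\widehat R|$, where counting is of no use, and for these we use lacunary series with rapidly growing coefficients. Proving transcendence by growth is a classical idea, going back to Liouville and Eisenstein. For transcendence over a single power series ring see Sheldon \cite{Sh}, Arnold \cite{Ar}, and Dawson and Molnar \cite{DM}. Here the estimates must hold along all branches at once, including the branches of the approximation domains, whose completions need not be reduced.

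Section~\ref{basics} contains the criterion. In Section~\ref{existence} we prove the existence theorems, and we extend the non-Nagata examples of \cite{HRW} to these rings. Section~\ref{example} contains the counterexample.

\section{The approximation domain and branches}\label{basics}

We assume Setting~\ref{set} throughout this section, and we use the following standard results.

\begin{remarks}\label{facts}
\begin{enumerate}
\item Let $(A,\mathbf n)\to S\to T$ be local maps of Noetherian local rings, with $S$ and $T$ flat over $A$. Then $T$ is flat over $S$ if and only if $T/\mathbf nT$ is flat over $S/\mathbf nS$ \cite[(11.3.10)]{EGA}.
\item If $(A,\mathbf n)\to T$ is a flat local map of Noetherian local rings and $T$ is Cohen-Macaulay, then so is $T/\mathbf nT$ \cite[Corollary to Theorem~23.3]{M}.
\item If a Noetherian local ring $A$ has equidimensional completion, then so does $A/P$ for every prime ideal $P$ \cite[Theorem~31.6]{M}.
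\item An excellent local domain has equidimensional completion \cite[Theorem~31.7]{M}. Its map to any ideal-adic completion has geometrically regular fibers \cite[(7.8.3)]{EGA}.
\end{enumerate}
\end{remarks}

\topic{The approximation domain.}

\begin{settingnotation}\label{approx}
Let $\tau_1,\ldots,\tau_s\in yR^*$ be primarily limit-intersecting over $R$. Choose expansions $\tau_i=\sum_{j\ge1}c_{ij}y^j$ with $c_{ij}\in R$. The {\it endpieces} of $\tau_i$ are the elements $\tau_{in}:=\sum_{j>n}c_{ij}y^{j-n}$, for $n\ge0$. Let $U$ be the $R$-subalgebra of $R^*$ generated by all the endpieces. The {\it approximation domain} $B$ is the localization of $U$ at $\m R^*\cap U$. For $s=0$ we have $B=R$.
\end{settingnotation}

Item~1 of the next theorem is part of the Noetherian Flatness Theorem of \cite{book}. We include a proof because the version in \cite[Theorem~2.6]{HRW} assumes normality.

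\begin{theorem}\label{nft}
With the notation of Setting~\ref{approx}:
\begin{enumerate}
\item $B$ is a Noetherian local domain, and $R/y^nR=B/y^nB$ for every $n$. Thus $B$ has $(y)$-adic completion $R^*$. The ring $B[1/y]$ is a localization of $R[\tau_1,\ldots,\tau_s]$.
\item An element $\sigma\in yR^*$ is primarily limit-intersecting over $B$ if and only if $\tau_1,\ldots,\tau_s,\sigma$ are primarily limit-intersecting over $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\tau_{in}=y(c_{i,n+1}+\tau_{i,n+1})$, we have $U=R+yU$. Hence $R/y^nR\to U/y^nU$ is surjective. Its composite with the map to $R^*/y^nR^*$ is bijective, so $R/y^nR=U/y^nU=B/y^nB$. Also $U[1/y]=R[\tau_1,\ldots,\tau_s][1/y]$. Thus $B$ is a domain, $B[1/y]$ is a localization as stated, and $R^*[1/y]$ is flat over $B[1/y]$. Item~2 follows as well.

Let $M$ be a $B$-module and let $j>0$. If $yM=0$, then
$$
\Tor^B_j(M,R^*)~=~\Tor_j^{B/yB}(M,R^*/yR^*)~=~0,
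$$
because $y$ is a nonzerodivisor on $B$ and on $R^*$. By filtration and direct limits, $\Tor^B_j(M,R^*)$ vanishes whenever $M$ is $y$-power torsion. It also vanishes if $M$ is a $B[1/y]$-module. For any $M$ the kernel and cokernel of $M\to M[1/y]$ are $y$-power torsion, so it vanishes in general. Therefore $R^*$ is faithfully flat over $B$, and $B$ is Noetherian.
\end{proof}

The ring $B$ need not be excellent when $R$ is. For inductive arguments we therefore use a weaker condition.

\begin{definition}
We say that $R$ {\it satisfies} (E) if $\widehat R$ is equidimensional and the fibers of $R\to R^*[1/y]$ are Cohen-Macaulay.
\end{definition}

By Remark~\ref{facts}.4, every excellent local domain satisfies (E).

\begin{lemma}\label{E}
Assume that $R$ satisfies {\rm(E)}.
\begin{enumerate}
\item The ring $B$ of Setting~\ref{approx} satisfies {\rm(E)}.
\item If $P$ is a prime ideal of $R$ with $y\notin P$, then every associated prime $Q$ of $R^*/PR^*$ has $\dim R^*/Q=\dim R/P$.
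\end{enumerate}
\end{lemma}

\begin{proof}
We have $\widehat B=\widehat R$. Let $Q$ be a prime ideal of $R^*$ with $y\notin Q$, and put $\p:=Q\cap B$ and $P:=Q\cap R$. Remark~\ref{facts}.2, applied to $B_\p/PB_\p\to R^*_Q/PR^*_Q$, shows that $R^*_Q/\p R^*_Q$ is Cohen-Macaulay. This proves item~1.

For item~2, flatness gives $Q\cap R=P$. The fiber over $P$ has no embedded primes, so $Q$ is minimal over $PR^*$. Hence each minimal prime of $Q\widehat R$ is minimal over $P\widehat R$. Now apply Remark~\ref{facts}.3.
\end{proof}

\topic{A criterion in terms of branches.}

\begin{lemma}\label{fiber}
Let $\tau\in yR^*$. Let $Q'$ be a prime ideal of $R^*$ with $y\notin Q'$, and put $P:=Q'\cap R$. The map $R[t]\to R^*_{Q'}$ with $t\mapsto\tau$ is flat if and only if $\tau$ is transcendental along every associated prime of $R^*/PR^*$ contained in $Q'$.
\end{lemma}

\begin{proof}
By Remark~\ref{facts}.1, the map is flat if and only if $R^*_{Q'}/PR^*_{Q'}$ is flat, equivalently torsion-free, over $\mathcal Q(R/P)[t]$. This says that, for each nonzero $f\in(R/P)[t]$, the element $f(\tau)$ lies in no associated prime of $R^*_{Q'}/PR^*_{Q'}$.
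\end{proof}

A criterion in terms of prime ideals of $R^*[[t]]$ is given in \cite[Theorem~3.5]{HRW}. The following one involves only the one-dimensional quotients of $R$.

\begin{theorem}\label{criterion}
Assume that $R$ satisfies {\rm(E)}. An element $\tau\in yR^*$ is primarily limit-intersecting over $R$ if and only if $\tau$ is transcendental along every branch of $R$.
\end{theorem}

\begin{proof}
Necessity follows from Lemma~\ref{fiber}. Suppose that $\tau$ is not primarily limit-intersecting. By Lemma~\ref{fiber} there are a prime ideal $P$ of $R$ with $y\notin P$ and an associated prime $Q$ of $R^*/PR^*$ along which $\tau$ is algebraic. Choose such a pair with $P$ maximal. It suffices to show that $\dim R/P=1$.

If not, then $\dim R^*/Q\ge2$ by Lemma~\ref{E}. Hence no minimal prime of $Q+yR^*$ is the maximal ideal $\m R^*$, and there is an $x\in\m$ outside all of these primes. In particular $x\notin Q$. Let $Q'$ be minimal over $Q+xR^*$. Then $Q'/Q$ has height one, so the choice of $x$ gives $y\notin Q'$.

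The map $R[t]\to R^*_Q$ is not flat, and therefore neither is $R[t]\to R^*_{Q'}$. Lemma~\ref{fiber} now gives a pair as above with $Q'\cap R$ in place of $P$. Since $Q'\cap R$ contains $P$ and $x$, this contradicts the maximality of $P$.
\end{proof}

\section{Existence of primarily limit-intersecting elements}\label{existence}

We continue to assume Setting~\ref{set}.

\topic{Rings with few elements or few generators.}

Let $\Lambda\subseteq R$ be a set of representatives for $k$, and put
$$
\mathcal E~:=~\Big\{\sum_{n\ge1}\epsilon_ny^n~\Big|~\epsilon_n\in\Lambda\Big\}~\subseteq~yR^*.
$$
Two of these sums with different coefficient sequences differ by a unit times a power of $y$. Hence $\mathcal E$ maps injectively to $R^*/Q$ for every prime ideal $Q$ with $y\notin Q$. Since $|\widehat R|\le|k|^{\aleph_0}$, we also have
$$
|\mathcal E|~=~|R^*|~=~|\widehat R|~=~|k|^{\aleph_0}~\ge~\cc.
$$

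\begin{theorem}\label{count}
If $|R|<|\widehat R|$, then $yR^*$ contains a primarily limit-intersecting set of cardinality $|\widehat R|$. In particular this holds if $|R|<\cc$.
\end{theorem}

\begin{proof}
By Zorn's Lemma there is a maximal primarily limit-intersecting subset $\mathcal T$ of $\mathcal E$. Suppose that $|\mathcal T|<|\mathcal E|$.

Let $B$ be the approximation domain of a finite subset of $\mathcal T$. It is Noetherian of infinite cardinality $|R|$, so it has at most $|R|$ prime ideals. Let $P$ be one of these with $y\notin P$, and let $Q$ be one of the finitely many associated primes of $R^*/PR^*$. At most $|R|$ elements of $R^*/Q$ are algebraic over $B/P$. By Lemma~\ref{fiber}, applied to $B$, at most $|R|$ elements of $\mathcal E$ fail to be primarily limit-intersecting over $B$.

There are fewer than $|\mathcal E|$ finite subsets of $\mathcal T$. Hence some $\sigma\in\mathcal E\setminus\mathcal T$ is primarily limit-intersecting over all the rings $B$. By Theorem~\ref{nft}.2, this contradicts the maximality of $\mathcal T$.
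\end{proof}

\begin{theorem}\label{field}
If $R$ is a localization of an algebra generated over a field $K$ by fewer than $\cc$ elements, then $yR^*$ contains a primarily limit-intersecting set of cardinality $\cc$.
\end{theorem}

\begin{proof}
Write the algebra as $K[Z]/J$, where $Z$ is a set of fewer than $\cc$ variables, one of which maps to $y$. Let $F$ be the subfield of $K$ generated by the coefficients of a $K$-basis of $J$. Then $|F|<\cc$, and the algebra is $A_0\otimes_FK$, where $A_0:=F[Z]/(J\cap F[Z])$.

Let $R_0$ be the localization of $A_0$ at $\m\cap A_0$. Then $R$ is a localization of $R_0\otimes_FK$ and is faithfully flat over $R_0$. Thus $R_0$ is a Noetherian local domain with $|R_0|<\cc$. By Theorem~\ref{count}, $yR_0^*$ contains a set $\mathcal T$ of cardinality $\cc$ that is primarily limit-intersecting over $R_0$.

Let $F'\subseteq K$ be a finitely generated field extension of $F$. The ring $R_0^*\otimes_FF'$ is Noetherian. Modulo each $y^n$, its map to $R^*$ is the flat map $(R_0/y^nR_0)\otimes_FF'\to R/y^nR$. By the local flatness criterion \cite[Theorem~22.3]{M}, $R^*$ is flat over $R_0^*\otimes_FF'$. Taking the direct limit, $R^*$ is flat over $R_0^*\otimes_FK$. For distinct $\tau_1,\ldots,\tau_s\in\mathcal T$, the composite
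$$
(R_0\otimes_FK)[t_1,\ldots,t_s]~\longrightarrow~R_0^*[1/y]\otimes_FK~\longrightarrow~R^*[1/y]
$$
is therefore flat. It factors through the localization $R[t_1,\ldots,t_s]$, so the image of $\mathcal T$ is the required set.
\end{proof}

\topic{Gauges.}

In place of counting we now use a measure of size on $R$. Chains of subsets satisfying a condition like (G1) are familiar in group theory from work of Bergman \cite{Be}. A bar denotes the image in $k$.

\begin{definitions}
Fix generators $x_1,\ldots,x_m$ of $\m$. A {\it gauge} on $R$ is a chain of subsets $\Gamma_1\subseteq\Gamma_2\subseteq\cdots$ with union $R$ such that, for every $n$:
\begin{enumerate}
\item[(G1)] if $f,g\in\Gamma_n$, then $f+g$, $f-g$ and $fg$ are in $\Gamma_{n+1}$;
\item[(G2)] $\Gamma_n\cap\m\subseteq x_1\Gamma_{n+1}+\cdots+x_m\Gamma_{n+1}$.
\end{enumerate}
The gauge is {\it proper} if $\overline\Gamma_n\ne k$ for every $n$. It is {\it strongly proper} if for all $n,N\in\N$ there is an $a\in k$ such that none of $a,a^2,\ldots,a^N$ is in $\overline\Gamma_n$.
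\end{definitions}

We say that $k$ is {\it integral of bounded degree} over a subring $C$ of $R$ if, for some $N$, every element of $k$ is a root of a monic polynomial of degree at most $N$ over $C$.

\begin{proposition}\label{gauges}
\begin{enumerate}
\item Let $R$ be essentially countably generated over a Noetherian subring $C$. If $k$ is not a finite $C$-module, then $R$ has a proper gauge. If $k$ is not integral of bounded degree over $C$, then $R$ has a strongly proper gauge.
\item Let $R$ be a homomorphic image of the convergent power series ring $K\{X_1,\ldots,X_m\}$ over a field $K$ with a nontrivial absolute value. Then $R$ has a strongly proper gauge.
\end{enumerate}
\end{proposition}

\begin{proof}
For item~1, we first choose a real-valued valuation $v$ of $k$ that is nonnegative on $\overline C$. If $k$ is integral over $C$, then $\overline C$ is a field, and we take $v$ trivial. Otherwise we take $v$ nontrivial, as follows. If the Noetherian domain $\overline C$ is not a field, it lies in a discrete valuation ring (DVR) of $\mathcal Q(\overline C)$, and we extend that valuation to $k$. If $\overline C$ is a field, we extend the $z$-adic valuation of $\overline C(z)$, for some $z\in k$ transcendental over $\overline C$.

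Let $R$ be a localization of $C[z_1,z_2,\ldots]$. We may assume that $v(\overline z_j)\ge0$ for all $j$. Indeed, if $v$ is nontrivial, choose a unit $u$ of $R$ with $v(\overline u)>0$, and replace the generators by $u$ and the $u^{e_j}z_j$ with $e_j$ large. Put $C_n:=C[z_1,\ldots,z_n]$ and
$$
\Delta_n~:=~\{\,a/b~\mid~a,b\in C_n,\ b\notin\m,\ v(\overline b)\le n\,\}.
$$
These sets increase to $R$. Sums, differences and products of two elements of $\Delta_n$ lie in $\Delta_{2n}$. The ideal $\m\cap C_n$ of $C_n$ is finitely generated. Writing its generators in terms of the $x_i$, we find $n'\ge n$ and $b_0\in C_{n'}\setminus\m$ with $b_0(\m\cap C_n)\subseteq\sum_ix_iC_{n'}$. Hence $\Delta_n\cap\m\subseteq\sum_ix_i\Delta_{n''}$ for $n''\ge n'+v(\overline b_0)$. Thus a subsequence of the $\Delta_n$ is a gauge.

If $v$ is nontrivial, an element $a\in k$ with $v(a)<-n$ has no positive power in $\overline\Delta_n$. If $v$ is trivial, then $\overline\Delta_n$ is a finite field extension of $\overline C$. It differs from $k$ if $k$ is not finite over $C$. If $a\in k$ has degree greater than $N[\overline\Delta_n:\overline C]$ over $\overline C$, then none of $a,\ldots,a^N$ is in $\overline\Delta_n$. This proves item~1.

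For item~2, put $\|\sum f_\alpha X^\alpha\|_n:=\sum|f_\alpha|\,n^{-|\alpha|}$. Define $T_1:=1$ and $T_{n+1}:=(n+1)T_n^2$, and let $\Gamma_n$ be the image in $R$ of $\{f\mid\|f\|_n\le T_n\}$. These sets increase to $R$. Condition (G1) holds since $\|\cdot\|_n$ is subadditive and submultiplicative. Condition (G2) holds since a series $f$ without constant term can be written as $\sum X_if_i$ with $\|f_i\|_n\le n\|f\|_n$. An element $a\in K$ with $|a|>T_n$ has no positive power in $\overline\Gamma_n$.
\end{proof}

Condition (G2) extends from $\m$ to every ideal of finite colength.

\begin{lemma}\label{strict}
Let $(\Gamma_n)$ be a gauge on $R$, and let $\ia=(w_1,\ldots,w_l)R$ be an ideal such that $R/\ia$ has finite length. There is a constant $c$ such that
$$
\Gamma_n\cap\ia~\subseteq~w_1\Gamma_{n+c}+\cdots+w_l\Gamma_{n+c}\qquad\text{for every }n.
$$
\end{lemma}

\begin{proof}
We use induction on the length of $R/\ia$. If $\ia=R$, write $1=\sum r_jw_j$ and multiply by an element of $\Gamma_n$; the assertion follows from (G1).

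Otherwise choose $w\notin\ia$ with $\m w\subseteq\ia$, and write $x_iw=\sum_jr_{ij}w_j$. Let $c'$ be a constant for the generators $w_1,\ldots,w_l,w$ of $\ia+wR$. Given $f\in\Gamma_n\cap\ia$, write $f=\sum w_jg_j+wg$ with $g_j,g\in\Gamma_{n+c'}$. Then $wg\in\ia$, so $g\in\m$. By (G2), $g=\sum x_ih_i$ with $h_i\in\Gamma_{n+c'+1}$. Thus
$$
f~=~\sum_jw_j\Big(g_j+\sum_ir_{ij}h_i\Big).
$$
The finitely many $r_{ij}$ do not depend on $n$ or $f$, so (G1) gives the assertion.
\end{proof}

\topic{The elements defined by a gauge.}

\begin{setting}\label{series}
Let $(\Gamma_n)$ be a proper gauge on $R$, and put $M_n:=n\cdot n!$. Choose $\lambda_n\in\N$ and $a_n\in R$ recursively so that
$$
a_1,\ldots,a_{n-1}\in\Gamma_{\lambda_n}\qquad\text{and}\qquad\overline a_n\notin\overline\Gamma_{\lambda_n+M_n^2}.
$$
If the gauge is strongly proper, we require that none of $\overline a_n,\overline a_n^{\,2},\ldots,\overline a_n^{\,n}$ is in $\overline\Gamma_{\lambda_n+M_n^2}$. For $S\subseteq\N$ define
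$$
\tau_S~:=~\sum_{n\in S}a_ny^{n!}~\in~yR^*.
$$
\end{setting}

\begin{theorem}\label{main}
Assume Setting~\ref{series}.
\begin{enumerate}
\item Suppose that $R$ satisfies {\rm(E)} and the gauge is strongly proper. Let $S_1,\ldots,S_s$ be subsets of $\N$ such that $S_j\setminus\bigcup_{p<j}S_p$ is infinite for each $j$. Then $\tau_{S_1},\ldots,\tau_{S_s}$ are primarily limit-intersecting over $R$.
\item If $R$ is excellent and $S_1\subseteq\N$ is infinite, then $\tau_{S_1}$ is primarily limit-intersecting over $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove both items together, with $s=1$ for item~2. By induction on $s$, the elements $\tau_{S_1},\ldots,\tau_{S_{s-1}}$ are primarily limit-intersecting. Form $U$ and $B$ from their given expansions. Put
$$
\sigma~:=~\tau_{S_s},\qquad\mathcal N~:=~S_s\setminus\bigcup_{p<s}S_p,\qquad\sigma_n~:=~\sum_{p\in S_s,\ p<n}a_py^{p!}.
$$
By Theorem~\ref{nft}, Lemma~\ref{E} and Theorem~\ref{criterion}, it suffices to prove that $\sigma$ is transcendental along every branch of $B$. Suppose that $\sigma$ is algebraic along a branch $Q$ of $B$.

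Put $P:=Q\cap B$, $D:=B/P$ and $D^*:=R^*/PR^*$. We use the same letters for elements of $R^*$ and their images in $D^*$. The ring $D^*$ is the completion of the one-dimensional local domain $D$. Hence $y$ is a nonzerodivisor on $D^*$, and $D^*[1/y]$ is an Artinian algebra over the field $D[1/y]$. Let $e\in D^*[1/y]$ be the idempotent of the local factor belonging to $Q$.

For some nonzero $F\in D[X]$ the element $eF(\sigma)$ is nilpotent. Hence a power $G$ of $F$ satisfies $eG(\sigma)=0$. Write
$$
G(\sigma+X)~=~\sum_jG_jX^j,\qquad G_j\in D^*.
$$
The leading coefficient of $G$ is a unit of $D^*[1/y]$, so there is a least $i$ with $eG_i\ne0$, and $i\ge1$. Since $\bigcap_ny^nD^*=0$, we may write
$$
eG_i~=~y^\nu\gamma,\qquad\text{with }\nu\in\mathbb Z\text{ and }\gamma\in D^*\setminus yD^*.
$$
In item~2 the ring $D$ is excellent, so $eD^*[1/y]$ is a separable field extension of $D[1/y]$. In that case we take for $G$ the minimal polynomial of $e\sigma$, with denominators cleared, and then $i=1$.

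Choose $L\ge0$ with $y^Le\in D^*$. Since $D$ is dense in $D^*$, there are $b\in D$ and $\xi\in D^*$ with $b=y^L(e+y\xi)$. For large $n\in\mathcal N$, define
$$
\mu_n:=\nu+i\cdot n!,\qquad N_n:=\mu_n+L+1,\qquad\rho_n:=LN_n+\mu_n,
$$
$$
f_n~:=~(-1)^i\,b^{N_n}G(\sigma_n)~\in~D.
$$
The factor $b^{N_n}$ serves to suppress the other branches over $P$. We first find the leading term of $f_n$, and then bound it in terms of the gauge.

\begin{claim}\label{lead}
For all large $n\in\mathcal N$, we have $f_n\equiv y^{\rho_n}a_n^i\gamma\pmod{y^{\rho_n+1}D^*}$.
\end{claim}

\noindent{\it Proof of Claim~\ref{lead}.}
We have $\sigma_n-\sigma\in-y^{n!}(a_n+yD^*)$. In the expansion $eG(\sigma_n)=\sum_{j\ge i}eG_j(\sigma_n-\sigma)^j$, the terms with $j>i$ lie in $y^{(i+1)n!-L}D^*$. Hence, once $n!>\nu+L$,
$$
eG(\sigma_n)~\in~(-1)^iy^{\mu_n}a_n^i\gamma+y^{\mu_n+1}D^*.
$$
Since $e+y\xi=e(1+y\xi)+(1-e)y\xi$, we have
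$$
y^{-LN_n}b^{N_n}~=~e(1+y\xi)^{N_n}+(1-e)y^{N_n}\xi^{N_n}.
$$
The last term lies in $y^{N_n-L}D^*=y^{\mu_n+1}D^*$. Multiplying by $G(\sigma_n)$ gives Claim~\ref{lead}.

\medskip

For $f\in D^*$ and $M\in\N$, let $h_M(f)$ be the least $j$ such that $f$ is congruent modulo $y^MD^*$ to the image of an element of $\Gamma_j$. This is finite, because $R\to D^*/y^MD^*$ is surjective. It is nondecreasing in $M$. By (G1),
\begin{equation}\label{height}
h_M(f\pm g),\ h_M(fg)~\le~\max\{h_M(f),h_M(g)\}+1.
\end{equation}
Call a sequence $(g_n)$ in $D^*$, indexed by the large $n\in\mathcal N$, {\it tame} if
$$
h_{M_n}(g_n)~\le~\lambda_n+O(M_n).
$$
Here and below the implied constants may depend on all the data fixed so far, but not on $n$. By (\ref{height}), sums, differences and products of two tame sequences are tame. If $(g_n)$ is tame and $j_n=O(M_n)$, then $(g_n^{j_n})$ and $(1+g_n+\cdots+g_n^{j_n})$ are tame, since each is computed from $g_n$ and $1$ in $O(M_n)$ ring operations.

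\begin{claim}\label{tame}
The sequence $(\sigma_n)$ is tame, and so is every constant sequence with value in $D$. Consequently $(f_n)$ is tame.
\end{claim}

\noindent{\it Proof of Claim~\ref{tame}.}
Constant sequences from $R$ are tame. Suppose $y\in\Gamma_{c_0}$. By (G1), a sum of fewer than $n$ terms $a_py^j$, with $p<n$ and $1\le j\le n!$, lies in $\Gamma_{\lambda_n+c_0+n!+n}$. Thus $(\sigma_n)$ is tame.

For $j<s$, the $l^{\text{th}}$ endpiece of $\tau_{S_j}$ is $\sum a_py^{p!-l}$, summed over the $p\in S_j$ with $p!>l$. Let $n\in\mathcal N$ with $n!\ge l$. There is no term with $p=n$, since $n\notin S_j$. The terms with $p>n$ are divisible by $y^{M_n}$, since $(n+1)!=M_n+n!$. Hence modulo $y^{M_n}$ the endpiece is a sum of the kind just considered. It follows that all constant sequences from $U$ are tame.

Let $u\in U$ be a unit of $B$. Choose $r\in R$ with $1-ru\in yB$. Then
$$
u^{-1}~\equiv~r\sum_{j<M_n}(1-ru)^j\pmod{y^{M_n}B},
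$$
so the constant sequence $u^{-1}$ is tame. This covers all of $B$, and hence all of $D$. Finally $N_n=O(n!)$, so $(f_n)$ is tame. This proves Claim~\ref{tame}.

\medskip

Let $\ia=(w_1,\ldots,w_l)R$ be the kernel of the surjection $R\to D/yD=D^*/yD^*$. Then $R/\ia$ has finite length. In $D$ we have $w_j=y\theta_j$ for some $\theta_j\in D$. By Claim~\ref{tame},
$$
\beta_n~:=~\max_jh_{M_n}(\theta_j)~\le~\lambda_n+O(M_n).
$$

\begin{claim}\label{divide}
There is a constant $c_1$ such that, for $f\in yD^*$ and $2\le M\le M_n$,
$$
h_{M-1}(f/y)~\le~\max\{h_M(f),\beta_n\}+c_1.
$$
\end{claim}

\noindent{\it Proof of Claim~\ref{divide}.}
Put $h:=h_M(f)$, and choose $g\in\Gamma_h$ congruent to $f$ modulo $y^MD^*$. Then $g\in\ia$. By Lemma~\ref{strict}, $g=\sum w_jg_j$ with $g_j\in\Gamma_{h+c}$. Since $y$ is a nonzerodivisor, $f/y\equiv\sum\theta_jg_j$ modulo $y^{M-1}D^*$. By (\ref{height}), Claim~\ref{divide} holds with $c_1:=c+l$.

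\medskip

We have $\rho_n=O(n!)$, so $\rho_n<M_n$ for large $n$. By Claim~\ref{lead} we may apply Claim~\ref{divide} to $f_n$ a total of $\rho_n$ times, starting with $M=M_n$. Using Claim~\ref{tame}, we obtain
$$
h_1(a_n^i\gamma)~=~h_1(f_n/y^{\rho_n})~\le~\max\{h_{M_n}(f_n),\beta_n\}+c_1\rho_n~\le~\lambda_n+O(M_n).
$$
Choose $r\in R$ with $r\equiv\gamma$ modulo $yD^*$; then $r\notin\ia$. The estimate gives $g_n\in\Gamma_{\lambda_n+O(M_n)}$ with $a_n^ir-g_n\in\ia$. Apply Lemma~\ref{strict} to the element $g_n$ of the ideal $(w_1,\ldots,w_l,r)R$. This gives $g_n'\in\Gamma_{\lambda_n+O(M_n)}$ with $g_n-rg_n'\in\ia$. Thus $r(a_n^i-g_n')\in\ia$, and so $a_n^i-g_n'\in\m$. Therefore
$$
\overline a_n^{\,i}~\in~\overline\Gamma_{\lambda_n+M_n^2}\qquad\text{for all large }n\in\mathcal N.
$$
Since $\mathcal N$ is infinite, and $i=1$ in item~2, this contradicts the choice of the $a_n$. The proof of Theorem~\ref{main} is complete.
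\end{proof}

\begin{theorem}\label{many}
Let $R$ be excellent, or more generally let $R$ satisfy {\rm(E)}. Then $yR^*$ contains a primarily limit-intersecting set of cardinality $\cc$ in each of the following cases:
\begin{enumerate}
\item $R$ is essentially countably generated over a Noetherian subring $C$, and $k$ is not integral of bounded degree over $C$.
\item $R=C_\p$, where $\p$ is a nonmaximal prime ideal of a Noetherian domain $C$.
\item $R$ is a homomorphic image of a convergent power series ring over a field with a nontrivial absolute value.
\end{enumerate}
\end{theorem}

\begin{proof}
Item~2 is a case of item~1, since $\mathcal Q(C/\p)$ is not integral over $C/\p$. By Proposition~\ref{gauges}, $R$ has a strongly proper gauge. Identify $\N$ with the set of vertices of the infinite binary tree. The infinite paths from the root form a family $\mathcal S$ of $\cc$ infinite sets, any two of which have finite intersection. By Theorem~\ref{main}.1, the set $\{\tau_S\mid S\in\mathcal S\}$ is as required.
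\end{proof}

If $|k|\le\cc$, then $|R^*|=\cc$, so the cardinality in Theorems~\ref{field} and \ref{many} is the largest possible.

\topic{Algebras over complete local rings.}

We use Theorems~\ref{field}, \ref{main} and \ref{many} to answer Questions~\ref{HRWQ} and \ref{localQ} for these algebras.

\begin{theorem}\label{classify}
Let $(R,\m)$ be an excellent local domain and let $0\ne y\in\m$. Assume that $R$ is essentially countably generated over a subring $C$ that is a complete Noetherian local ring, possibly a field. The following are equivalent:
\begin{enumerate}
\item Some element of $yR^*$ is primarily limit-intersecting in $y$ over $R$.
\item For each branch $Q$ of $R$, some element of $R^*$ is transcendental along $Q$.
\item There is no prime ideal $P$ of $R$ with $y\notin P$ such that $R/P$ is one-dimensional and complete.
\item Either $C$ is a field, or $k$ is not a finite $C$-module.
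\end{enumerate}
Suppose these conditions hold, and that $R$ is essentially of finite type over $C$ or $C$ has perfect residue field. Then $yR^*$ contains a primarily limit-intersecting set of cardinality $\cc$.
\end{theorem}

\begin{proof}
Theorem~\ref{criterion} gives $(1)\Rightarrow(2)$. If $P$ is as in item~3, then $R^*/PR^*=R/P$, and $PR^*$ is a branch along which every element is algebraic. Hence $(2)\Rightarrow(3)$.

For $(3)\Rightarrow(4)$, suppose that $(C,\mathbf n)$ is not a field and $k$ is finite over $C$. Then $\overline C$ is a field, so $\m\cap C=\mathbf n$. Choose $0\ne u\in\mathbf n$, and let $P$ be maximal among the prime ideals of $R$ not containing $uy$. Then $P\ne\m$. A Noetherian domain of dimension at least two has infinitely many height-one prime ideals, and only finitely many contain a given nonzero element. Hence $\dim R/P=1$.

Now $R/(P+\mathbf nR)$ has finite length, so it is a finite $C$-module. Since $C$ is complete and $R/P$ is $\mathbf n$-adically separated, $R/P$ is a finite $C$-module \cite[Theorem~8.4]{M}. Thus $R/P$ is complete, and item~3 fails.

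For $(4)\Rightarrow(1)$, use Theorem~\ref{field} if $C$ is a field. Otherwise $R$ has a proper gauge by Proposition~\ref{gauges}, and Theorem~\ref{main}.2 applies.

Theorems~\ref{field} and \ref{many} give the last assertion unless $k$ is an infinite algebraic extension of $C/\mathbf n$ whose elements have bounded degree. This is impossible if $k$ is a finitely generated field extension of $C/\mathbf n$. By the primitive element theorem, it is also impossible if $C/\mathbf n$ is perfect.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item Item~4 of Theorem~\ref{classify} does not involve $y$. For example, for every choice of a nonzero nonunit, the rings $\mathbb C[[u,v,w]]_{(v,w)}$ and $\mathbb Z_p[u,v]_{(p,v)}$ have primarily limit-intersecting sets of cardinality $\cc$. The rings $\mathbb C[[u]][v]_{(u,v)}$ and $\mathbb Z_p[v]_{(p,v)}$ have no such element. All four have the same cardinality as their completions.
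\item Excellence cannot be omitted from Theorem~\ref{classify}. Let $K$ be a field of characteristic $p$ with $[K:K^p]=\aleph_0$. Nagata's DVR $K^p[[y]][K]$ is countably generated over $K^p[[y]]$ and satisfies items~3 and 4. Its completion $K[[y]]$ is integral over it, so item~1 fails. See \cite[Appendix, Example~3]{N}.
\item In the one case omitted from the last assertion, where $C$ is not a field and $k$ is an infinite extension of bounded degree of the imperfect field $C/\mathbf n$, we obtain one primarily limit-intersecting element. We do not know whether there is always an infinite primarily limit-intersecting set in that case.
\end{enumerate}
\end{remarks}

\topic{Noetherian domains that are not Nagata.}

The argument of \cite[Theorem~3.13]{HRW} uses countability only to produce one primarily limit-intersecting element. With minor changes it applies to all the rings above.

\begin{theorem}
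Assume that $\dim R\ge2$ and that some $\tau\in yR^*$ is primarily limit-intersecting over $R$. Then there is a primarily limit-intersecting element $\eta\in yR^*$ whose approximation domain $B$ has a height-one prime ideal $\p$ with $R^*/\p R^*$ not reduced. The Noetherian local domain $B$ is not a Nagata ring. It is normal if $R$ is excellent and normal.
\end{theorem}

\begin{proof}
Choose $x\in\m$ outside the minimal primes of $yR$, and put $\eta:=(x+\tau)^2-x^2\in yR^*$. Since $R[\tau]$ is free over $R[\eta]$, the element $\eta$ is primarily limit-intersecting.

Let $Q$ be minimal over $(x+\tau)R^*$, and put $\p:=Q\cap B$. By going-down, $\p$ and $Q\cap R$ have height at most one. Hence $y\notin Q$, for otherwise $Q$ would contain both $x$ and $y$. Thus $B_\p$ is a localization of $R[\eta]$ at a prime ideal of height at most one containing the prime element $\eta+x^2$. It follows that $\p$ has height one and $\p R^*_Q=(x+\tau)^2R^*_Q$.

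By flatness over $R[\tau]$, the nonunit $x+\tau$ is a nonzerodivisor of $R^*_Q$. So $R^*/\p R^*$ is not reduced, and neither is the completion of $B/\p$. A local Nagata domain has reduced completion \cite[p.~264]{M}, so $B$ is not Nagata. If $R$ is excellent and normal, then $R^*$ is normal, and so is $B$ by faithful flatness.
\end{proof}

\section{An example with no primarily limit-intersecting element}\label{example}

We show that Question~\ref{localQ} has a negative answer. The example is a localized polynomial ring over a DVR, and we construct the DVR by transfinite diagonalization.

\begin{setting}
Let $x$ and $y$ be indeterminates, and put $W:=\Q[[x]]$ and $K:=\Q((x))$. For $c\in xW$, substitution of $c$ for $y$ defines a ring map $W[[y]][1/x]\to K$. A nonzero element of $W[[y]][1/x]$ vanishes at only finitely many $c$, because the ideals $(y-c)W[[y]]$ are distinct height-one prime ideals.
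\end{setting}

\begin{lemma}\label{step}
Let $L$ be a field with $\Q(x)\subseteq L\subseteq K$, and let $T\subseteq K$ be algebraically independent over $L$. Assume that $|L|<\cc$ and $|T|<\cc$. For each $\rho\in(L\cap W)[[y]]$ there is a nonzero $c\in xW$ such that $T$ is algebraically independent over $L(c,\rho(c))$.
\end{lemma}

\begin{proof}
Suppose first that $F(y,\rho)=0$ for some nonzero $F\in L[y,t]$. Choose $c$ among the positive powers of $x$ so that $F(c,t)\ne0$. Then $L(c,\rho(c))$ is algebraic over $L$, and $c$ is as required.

Now suppose that $y$ and $\rho$ are algebraically independent over $L$, and put $E:=L(T)$. Write a nonzero $F\in E[y,t]$ as $\sum e_jF_j$, where the $e_j\in E$ are linearly independent over $L$ and the $F_j\in L[y,t]$ are nonzero. Each $F_j(y,\rho)$ is a nonzero element of $L[[y]]$. Comparing coefficients, we see that $F(y,\rho)\ne0$. Hence $F(c,\rho(c))=0$ for only finitely many $c\in xW$.

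There are fewer than $\cc$ polynomials $F$. So for some $c\in xW$ the elements $c$ and $\rho(c)$ are algebraically independent over $L(T)$. This $c$ is as required.
\end{proof}

\begin{proposition}\label{dvr}
There is a DVR $V$ with $\Q[x]_{(x)}\subseteq V\subseteq W$ and completion $W$ such that:
\begin{enumerate}
\item Some set $T\subseteq xW$ of cardinality $\cc$ is algebraically independent over $V$.
\item For every $\rho\in V[[y]]$ there is a nonzero $c\in xV$ with $\rho(c)\in V$.
\end{enumerate}
\end{proposition}

\begin{proof}
List the elements of $W[[y]]$ as $(\rho_\alpha)_{\alpha<\cc}$, with each element occurring $\cc$ times. We construct increasing chains of fields $L_\alpha\subseteq K$ and of sets $T_\alpha\subseteq xW$, both of cardinality at most $\max\{\aleph_0,|\alpha|\}$, with $T_\alpha$ algebraically independent over $L_\alpha$. Start with $L_0:=\Q(x)$ and $T_0:=\emptyset$, and take unions at limit ordinals.

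If all coefficients of $\rho_\alpha$ lie in $L_\alpha$, choose $c$ by Lemma~\ref{step} and put $L_{\alpha+1}:=L_\alpha(c,\rho_\alpha(c))$. Otherwise put $L_{\alpha+1}:=L_\alpha$. In either case, form $T_{\alpha+1}$ by adjoining to $T_\alpha$ one element of $xW$ that is transcendental over $L_{\alpha+1}(T_\alpha)$.

Put $L:=\bigcup L_\alpha$, $T:=\bigcup T_\alpha$ and $V:=L\cap W$. Then $V$ is a DVR with maximal ideal $xV$, residue field $\Q$ and completion $W$, and item~1 holds. Let $\rho\in V[[y]]$. Since $\cc$ has uncountable cofinality, all coefficients of $\rho$ lie in one $L_\beta$. There is an $\alpha\ge\beta$ with $\rho_\alpha=\rho$, and the element $c$ chosen at that step satisfies item~2.
\end{proof}

\begin{theorem}\label{counter}
Let $d\ge2$, let $V$ be as in Proposition~\ref{dvr}, and put
$$
R~:=~V[y,z_3,\ldots,z_d]_{(x,y,z_3,\ldots,z_d)}.
$$
Then $R$ is an excellent regular local domain of dimension $d$, and:
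\begin{enumerate}
\item For every branch $Q$ of $R$, the ring $R^*/Q$ has transcendence degree $\cc$ over $R/(Q\cap R)$.
\item No element of $yR^*$ is primarily limit-intersecting in $y$ over $R$.
\item There is a set of cardinality $\cc$ that is primarily limit-intersecting in $x$ over $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
A DVR of characteristic zero is excellent \cite[(7.8.3)]{EGA}, and so $R$ is excellent.

For item~1, put $P:=Q\cap R$. The ring $R^*/Q$ is a complete one-dimensional local domain of cardinality $\cc$. If $x\in P$, then $R/P$ is countable, and the assertion is clear. If $x\notin P$, then $V$ embeds in $R/P$ and its completion $W$ embeds in $R^*/Q$. Since $R/P$ has finite transcendence degree over $V$, the assertion follows from Proposition~\ref{dvr}.1.

For item~2, let $\tau\in yR^*$, and let $\rho$ be its image in $R^*/(z_3,\ldots,z_d)R^*=V[[y]]$. Choose $c$ as in Proposition~\ref{dvr}.2, and put $P:=(y-c,z_3,\ldots,z_d)R$. Then $y\notin P$, $R/P=V$ and $R^*/PR^*=W$. Thus $PR^*$ is a branch, and the image of $\tau$ in $W$ is $\rho(c)\in V$. By Theorem~\ref{criterion}, $\tau$ is not primarily limit-intersecting.

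For item~3, let $T_0$ be a finite subset of the set $T$ of Proposition~\ref{dvr}. The field $W[1/x]$ is flat over the polynomial ring $V[T_0]$, so $(R\otimes_VW)[1/x]$ is flat over $R\otimes_VV[T_0]$. The ring $R\otimes_VW$ is Noetherian and has the same $(x)$-adic completion as $R$, so that completion is flat over it. Hence $T$ is primarily limit-intersecting in $x$ over $R$.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item The ring $R$ of Theorem~\ref{counter} has cardinality $\cc=|\widehat R|$, and so it is generated over $\Q$ by $\cc$ elements. Thus the strict inequalities in Theorems~\ref{count} and \ref{field} are needed even when every branch has the largest possible transcendence degree.
\item With $C=\Q$, this ring satisfies items~2, 3 and 4 of Theorem~\ref{classify}, but not item~1. So the generation hypothesis there cannot be dropped. Moreover, outside the class of Theorem~\ref{classify}, the answer to Question~\ref{HRWQ} can depend on $y$ as well as on $R$.
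\end{enumerate}
\end{remarks}

\begin{thebibliography}{99}

\bibitem{Ar} J. T. Arnold, Algebraic extensions of power series rings, {\it Trans. Amer. Math. Soc.} {\bf 267} (1981), 95--110.

\bibitem{Be} G. M. Bergman, Generating infinite symmetric groups, {\it Bull. London Math. Soc.} {\bf 38} (2006), 429--440.

\bibitem{DM} R. Dawson and G. Molnar, Fast-growing series are transcendental, arXiv:2102.12995.

\bibitem{EGA} A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, {\it Publ. Math. IH\'ES} {\bf 24} (1965) and {\bf 28} (1966).

\bibitem{HRW97} W. Heinzer, C. Rotthaus and S. Wiegand, Idealwise algebraic independence for elements of the completion of a local domain, {\it Illinois J. Math.} {\bf 41} (1997), 272--308.

\bibitem{HRW} W. Heinzer, C. Rotthaus and S. Wiegand, Excellent normal local domains and extensions of Krull domains, arXiv:1404.2307.

\bibitem{book} W. Heinzer, C. Rotthaus and S. Wiegand, {\it Integral Domains Inside Noetherian Power Series Rings: Constructions and Examples}, Math. Surveys Monogr. {\bf 259}, Amer. Math. Soc., 2021.

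\bibitem{He} R. C. Heitmann, Characterization of completions of unique factorization domains, {\it Trans. Amer. Math. Soc.} {\bf 337} (1993), 379--387.

\bibitem{M} H. Matsumura, {\it Commutative Ring Theory}, Cambridge University Press, 1989.

\bibitem{N} M. Nagata, {\it Local Rings}, Interscience, 1962.

\bibitem{Sh} P. B. Sheldon, How changing $D[[x]]$ changes its quotient field, {\it Trans. Amer. Math. Soc.} {\bf 159} (1971), 223--244.

\end{thebibliography}

\end{document}
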